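# Strongly Coupled Quasi-Single Field Inflation with Any Number of Heavy Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve quasi-single field inflation with $N$ heavy fields to all orders in their mixing with the inflaton and with one another, extending the exact results known for $N=1$. The power spectrum, the tree-level bispectrum of the cubic self-interaction on every triangle, and the amplitude and phase of all $N$ clock signals are given by explicit convergent matrix products, with no time integral left. We also prove two constraints on the clocks. The first is a sum rule, whose upper bound is saturated by the two-field model. The second is a virial inequality. It shows that if all bare squared masses are at least $3H^2$, a clock of frequency $\mu\gg1$ is suppressed at least as $e^{-\pi\mu/2}$, up to powers of the parameters, whatever the number of fields and the mixing. The same inequality bounds the error of the sound speed approximation to the power spectrum.

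## 1 Introduction

Heavy particles present during inflation can be identified through the correlations of the curvature perturbation. In quasi-single field inflation [1] they make the squeezed bispectrum oscillate in the logarithm of the momentum ratio. The frequency $\mu$ of this clock signal measures a mass [2], and its running records the expansion history [3]. At weak mixing the amplitude carries a factor $e^{-\pi\mu}$, so it is natural to ask how much strong mixing can gain.

Iyer, Pi, Wang, Wang and Zhou [4] studied this question for one heavy field with a cubic self-interaction. They resummed the local part of the mixing into a sound speed, and kept the clock by leaving one heavy propagator unintegrated. They left open the exact amplitude at strong coupling, which at that time had to be fitted numerically [5].

The two-field problem has since been solved. Huenupi, Muñoz, Palma and Sypsas found the exact modes and power spectrum [6]. Exact bispectra followed, as integrals [7–9] and as convergent series [10]. For mixing strength $\lambda$ the clock scales as $e^{\pi(\lambda-2\mu)/2}$ [9], which becomes $e^{-\pi\mu/2}$ at fixed bare mass [10]. Garcia-Saenz, Lu and Renaux-Petel derived this behavior from a reflection symmetry and the commutation relations [11]. Unequal sound speeds are treated in [12], and related work on light–heavy mixing is in [13].

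Less is known with several heavy fields. The action and its single-field limit are available [14], as are signals that are perturbative in the mixing with the inflaton [15]. Beyond perturbation theory, the late-time exponents have been studied and examples have been solved numerically [16, 17]. To our knowledge the amplitudes have not been obtained exactly. They cannot be guessed from the two-field model. With $N$ heavy fields, $N-1$ frequencies can stay finite as $\lambda\to\infty$ without any tachyonic mass, and the two-field law would then predict exponential growth.

Here we treat arbitrary $N$, mass matrix, mixing vector and torsion. The power spectrum and bispectrum are given in (3.7), (5.5) and (5.6). Let $R$ be the amplification of the power spectrum, $\gamma_j$ the amplitude of the $j$-th heavy mode per unit long inflaton mode, and $\omega$ the largest turning frequency. We prove
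$$
R\sum_j\sinh(2\pi\mu_j)|\gamma_j|^2\le4\sinh^2\pi\omega ,\qquad \sum_j\sinh(\pi\mu_j)|\gamma_j|^2\le1+\mu_{\max}. \tag{1.1}
$$
The second bound is quoted for zero torsion and bare squared masses of at least $3H^2$. It shows that the halved exponent found in [10] is the best possible in this whole class.

The sum rule extends the reflection argument of [11] to many fields. The other tools are classical: connection coefficients as limits of recursions [18], backward recursion [19], and the multiplier method of Rellich and Morawetz.

Sec. 2 defines the model. Sec. 3 solves the linear theory, and Sec. 4 derives the two constraints. Sec. 5 computes the bispectrum. Two longer estimates and the reduction to $N=1$ are in the appendices.

## 2 Quasi-Single Field Inflation with Many Heavy Fields

We set $H=1$ and neglect slow-roll corrections and metric fluctuations. Let $\varphi$ be the canonical inflaton fluctuation and $\sigma\in\mathbb R^N$ the heavy fields. The Lagrangian is
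$$
\frac{\mathcal L}{a^3}=\frac{\dot\varphi^2+|\dot\sigma|^2}{2}-\frac{(\partial_i\varphi)^2+|\partial_i\sigma|^2}{2a^2}-\frac12\sigma^\top M^2\sigma+\dot\varphi\,\rho^\top\sigma+\dot\sigma^\top T\sigma-\frac16g_{abc}\sigma^a\sigma^b\sigma^c . \tag{2.1}
$$
All coefficients are real constants. $M^2$ and $g$ are symmetric, and the torsion $T$ is antisymmetric. The quadratic part describes a trajectory with constant turning rates [14]. The model of [4] has $N=1$, $\rho=2\dot\theta_0$ and $g=V'''$.

Define
$$
\mathsf m=M^2+\rho\rho^\top-\tfrac94,\qquad D(x)=x^2-2Tx+\mathsf m,\qquad \Omega=\begin{pmatrix}0&\rho^\top/2\\-\rho/2&T\end{pmatrix}. \tag{2.2}
$$
Then $D(x)^\top=D(-x)$ and $\Omega^\top=-\Omega$. We write $\omega=\|\Omega\|$, which is $|\rho|/2$ when $T=0$. Throughout, "heavy" means that $\mathsf m$ is positive definite.

For a mode of momentum $k$ we use $y=ik\tau$, $z=|y|$ and $\vartheta=y\partial_y=-\partial_t$. Physical time is the ray $y=-iz$. With $p=\dot\varphi+\rho^\top\sigma$, the linear equations are
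$$
(3-\vartheta)p=y^2\varphi,\qquad D(\vartheta-\tfrac32)\sigma=\rho\,p+y^2\sigma . \tag{2.3}
$$
Setting $p=y^2u$ and $\sigma=y^2v$ gives $\varphi=u-yu'$ and
$$
u''=u-\rho^\top v,\qquad D(\vartheta+\tfrac12)v=\rho\,u+y^2v . \tag{2.4}
$$

At early times, write $\phi=(\varphi,\sigma)=y^{1+\Omega}Y$. Then
$$
Y''-Y=-y^{-2-\Omega}Wy^{\Omega}\,Y,\qquad W=\begin{pmatrix}-2&\frac32\rho^\top\\ \frac32\rho&M^2-2\end{pmatrix}-\Omega^2 . \tag{2.5}
$$
The matrices $y^{\pm\Omega}$ are bounded for $\operatorname{Re}y\ge0$, so the potential is $O(y^{-2})$ there. Iterating the Volterra equation along $y+[0,\infty)$ gives, for each $\xi\in\mathbb C^{N+1}$, a solution $\phi_\xi$ with
$$
(u,\,yv)=e^{-y}\big[y^\Omega\xi+O(y^{-1})\big],\qquad(\vartheta u,\,y\,\vartheta v)=-ye^{-y}\big[y^\Omega\xi+O(y^{-1})\big] \tag{2.6}
$$
uniformly in that half-plane. The Bunch–Davies modes are $\phi_\xi/\sqrt{2k^3}$ with $\xi=e^{i\pi\Omega/2}e_A$, where the $e_A$ form an orthonormal basis. On the physical ray these are the usual positive-frequency waves, rotated by the orthogonal matrix $z^\Omega$.

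At late times, $\chi=y^{1/2}v$ obeys $D(\vartheta)\chi=0$ to leading order. This is a system of $N$ oscillators with positive conserved energy. It therefore has $N$ normal modes,
$$
D(i\mu_j)r_j=0,\qquad\mu_j>0,\qquad r_j^\dagger(\mu_j+\mu_l+2iT)r_l=\delta_{jl}, \tag{2.7}
$$
and $\det D(x)=\prod_j(x^2+\mu_j^2)$. For $T=0$ the $\mu_j^2$ are the eigenvalues of $\mathsf m$.

The Frobenius exponents of (2.4) are $0$, $1$ and $-\frac12\pm i\mu_j$. The series run in powers of $y^2$, so no logarithms occur, and
$$
u=u(0)+u'(0)y+O(y^{3/2}),\qquad v=y^{-1/2}\sum_j\big(\alpha_jr_jy^{i\mu_j}+\beta_j\bar r_jy^{-i\mu_j}\big)+O(1). \tag{2.8}
$$
With the normalization (2.7), the flux and energy of the oscillators tend, as $y\to0^+$, to
$$
\operatorname{Im}\chi^\dagger(\vartheta-T)\chi\to\frac12\sum_j\big(|\alpha_j|^2-|\beta_j|^2\big),\qquad|\vartheta\chi|^2+\chi^\dagger\mathsf m\chi\to\sum_j\mu_j\big(|\alpha_j|^2+|\beta_j|^2\big). \tag{2.9}
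$$

## 3 Matrix Recursion Approach to Quasi-Single Field Inflation

We need $u(0)$ and $\beta_j$ as functions of $\xi$. We obtain them by moving from one Mellin moment of the solution to the next, until the moments see only the known early-time form (2.6).

### 3.1 Mellin Moments

Let $\tilde u(s)=\int_0^\infty y^{s-1}u\,dy$, and likewise for $v$. Eq. (2.4) gives
$$
s(s+1)\tilde u(s)=\tilde u(s+2)-\rho^\top\tilde v(s+2),\qquad D(\tfrac12-s)\tilde v(s)=\rho\,\tilde u(s)+\tilde v(s+2), \tag{3.1}
$$
for $\operatorname{Re}s>0$ and $\operatorname{Re}s>\frac12$ respectively. Put $s_n=s_0+2n$, and define scalars $q_n$ and vectors $w_n\in\mathbb C^N$ by
$$
q_{n+1}=q_n+\frac{\rho^\top w_n}{s_n},\qquad w_{n+1}=s_{n+1}D(s_{n+1}-\tfrac12)^{-1}\big[(s_n+1)w_n-\rho\,q_{n+1}\big]. \tag{3.2}
$$
Then the quantity
$$
\mathcal W=\frac1{\Gamma(s_n)}\Big[q_{n+1}\tilde u(s_n)+\frac{w_n^\top\tilde v(s_n+2)}{s_n}\Big] \tag{3.3}
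$$
is independent of $n$. Indeed, with $s=s_{n+1}$,
$$
\begin{aligned}
\Gamma(s)\mathcal W&=q_{n+1}\tilde u(s)+\big[(s_n+1)w_n-\rho\,q_{n+1}\big]^\top\tilde v(s)\\
&=q_{n+1}\tilde u(s)+s^{-1}w_{n+1}^\top D(\tfrac12-s)\tilde v(s)\\
&=q_{n+2}\tilde u(s)+s^{-1}w_{n+1}^\top\tilde v(s+2).
\end{aligned}
$$

At large $n$, one step of (3.2) multiplies $(q_n,w_n)$ by $1+\Omega/n+O(n^{-2})$. Since $n^\Omega$ is orthogonal, it multiplies $(2n)^{-\Omega}(q_n,w_n)$ by $1+O(n^{-2})$. Hence the limit
$$
b=\lim_{n\to\infty}(2n)^{-\Omega}\binom{q_n}{w_n} \tag{3.4}
$$
exists, with error $O(1/n)$. It is nonzero for nonzero initial data, because every step is invertible.

Now insert (2.6) in (3.3), using
$$
\int_0^\infty y^{s_n-1+x}e^{-y}dy=\Gamma(s_n)(2n)^x\,[1+O(1/n)]
$$
for each eigenvalue $x$ of $\Omega$. The remainder in (2.6) contributes $O(1/n)$, and the range $y<1$ is suppressed by $1/\Gamma(s_n)$. Letting $n\to\infty$ gives $\mathcal W=b^\top\xi$.

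It remains to choose the initial data. First take
$$
s_0=2,\qquad q_0=1,\qquad w_0=-2D(\tfrac32)^{-1}\rho , \tag{3.5}
$$
and call the limit $b_0$. This vector is real. At $n=0$, (3.1) gives $\mathcal W=\tilde u(2)-\rho^\top\tilde v(2)=\int_0^\infty yu''dy=u(0)$. Thus $\varphi(0)=u(0)=b_0^\top\xi$.

Next take
$$
s_0=\tfrac12+i\mu_j,\qquad q_0=0,\qquad w_0=-i\,\Gamma(\tfrac32+i\mu_j)\,r_j , \tag{3.6}
$$
and call the limit $b_j$. Now $\mathcal W=-i\lim_{s\to s_0}r_j^\top D(\frac12-s)\tilde v(s)$. By (2.8), $\tilde v$ has a pole at $s_0$ with residue $\sum_{\mu_l=\mu_j}\beta_l\bar r_l$. Also
$$
r_j^\top D(\tfrac12-s)=2i(s-s_0)\,r_j^\top(\mu_j-iT)+O\big((s-s_0)^2\big).
$$
The complex conjugate of (2.7) then gives $\mathcal W=\beta_j$. Thus $\beta_j=b_j^\top\xi$.

### 3.2 Power Spectrum and Clock Coefficients

Summing over the Bunch–Davies modes, and using that $i\Omega$ is Hermitian, we find
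$$
P(k)=\langle\varphi_{\mathbf k}\varphi_{-\mathbf k}\rangle'=\frac R{2k^3},\qquad\boxed{R=b_0^\top\cos(\pi\Omega)\,b_0 .} \tag{3.7}
$$
This is the exact power spectrum for any $N$. Appendix C shows that it reduces to the formula of [6] when $N=1$.

The same sum gives the bulk-to-boundary propagator,
$$
\langle\phi_{\mathbf k}(\tau)\varphi_{-\mathbf k}(0)\rangle'=P(k)\,\phi_{\xi_*}(ik\tau),\qquad\xi_*=e^{i\pi\Omega}b_0/R . \tag{3.8}
$$
From here on $u,v,\alpha_j,\beta_j$ refer to this solution. It has $u(0)=1$, and we write $u'(0)=-\psi$.

The commutation relations fix the imaginary part of (3.8). Let $\Phi$ be the real Frobenius solution on the physical ray with $p=z^3+O(z^5)$ and $\varphi,\sigma=O(z^3)$. The canonical momenta are $\Pi=a^3(p,\dot\sigma+T\sigma)$. The operator $\hat\phi^\top\Pi_\Phi-\hat\Pi^\top\Phi$ is conserved and tends to $k^3\hat\varphi(0)$ as $z\to0$. Hence $[\hat\phi(\tau),\hat\varphi(0)]'=-i\Phi/k^3$, that is, $\operatorname{Im}\phi_{\xi_*}=-\Phi/R$.

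The $z^3$ term of $p$ now fixes $\operatorname{Re}\psi$, and the $z^{3/2}$ terms of $\sigma$ must add up to a real function. Therefore
$$
\operatorname{Re}\psi=\frac1R,\qquad\beta_j=e^{3\pi i/4}e^{\pi\mu_j/2}\gamma_j,\qquad\alpha_j=e^{3\pi i/4}e^{-\pi\mu_j/2}\bar\gamma_j , \tag{3.9}
$$
where, by Sec. 3.1,
$$
\boxed{\gamma_j=e^{-3\pi i/4}\,e^{-\pi\mu_j/2}\,\frac{b_j^\top e^{i\pi\Omega}b_0}{R}.} \tag{3.10}
$$
We call the $\gamma_j$ clock coefficients. A frozen inflaton mode of unit amplitude is accompanied by the oscillation $\sigma\simeq2z^{3/2}\operatorname{Re}\sum_j\gamma_j\bar r_jz^{-i\mu_j}$.

## 4 Constraints on the Strongly Coupled System

The size of the clock coefficients can be controlled without evaluating the limits (3.4). We use two identities.

- Conservation of flux gives a sum rule. It is most useful for frequencies above the turning rate.
- A virial identity gives a bound that survives when the turning rate is much larger than the frequency.

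### 4.1 Sum Rule

On the rays $y=ze^{i\eta}$ with $\eta=0$ or $\pm\pi/2$, the coefficients of (2.3) are real. The Wronskian
$$
\mathcal J=z^{-3}\operatorname{Im}\big[\bar\varphi\,p-\sigma^\dagger(\vartheta-T)\sigma\big]
$$
is then constant. As $z\to0$ we have $\varphi=1+O(z^{3/2})$ and $p=y^2-\psi y^3+O(z^{7/2})$. Using (2.9), (3.9) and $|y^{i\mu}|=e^{-\mu\eta}$,
$$
\mathcal J=-\operatorname{Im}\big(\psi e^{3i\eta}\big)+\sum_j|\gamma_j|^2\sinh\big[(\pi+2\eta)\mu_j\big]. \tag{4.1}
$$

For $\eta=0$ the solution decays at infinity, so $\mathcal J=0$. Together with (3.9) this gives
$$
\psi=\frac1R+iS,\qquad S=\sum_j\sinh(\pi\mu_j)|\gamma_j|^2 . \tag{4.2}
$$

For $\eta=\pi/2$, (2.6) gives $\mathcal J=|e^{i\pi\Omega/2}\xi_*|^2=b_0^\top\cos(3\pi\Omega)b_0/R^2$. The first term of (4.1) equals $1/R$. Let $|\Omega|=(-\Omega^2)^{1/2}$ and use $\cosh3x-\cosh x=4\sinh^2x\cosh x$. The result is
$$
\boxed{R\sum_j\sinh(2\pi\mu_j)|\gamma_j|^2=4\,\frac{b_0^\top\sinh^2(\pi|\Omega|)\cosh(\pi|\Omega|)\,b_0}{b_0^\top\cosh(\pi|\Omega|)\,b_0}\le4\sinh^2\pi\omega .} \tag{4.3}
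$$

Equality holds whenever $\Omega^2=-\omega^2$, and in particular for $N=1$. In that case, with $\rho=\lambda$,
$$
R|\gamma|^2=\frac{4\sinh^2(\pi\lambda/2)}{\sinh2\pi\mu}, \tag{4.4}
$$
which has the exponential behavior found in [9–11]. At given $\omega$ and $\mu_j$, therefore, no additional heavy fields can raise $R|\gamma_j|^2$ above its two-field value.

### 4.2 Virial Inequality

Consider a ray with $y^2=\epsilon z^2$, $\epsilon=\pm1$. Let a prime denote $d/dz$, and put $\chi=z^{1/2}v$ and $d=z^{1/2}(u-\rho^\top v)$. Eq. (2.4) becomes
$$
d=\epsilon z^{1/2}u'',\qquad(\vartheta^2-2T\vartheta+M^2-\tfrac94-\epsilon z^2)\chi=\rho\,d .
$$
Define
$$
E=|\vartheta\chi|^2+\chi^\dagger\big(M^2-\tfrac94-\epsilon z^2\big)\chi+|d|^2-\epsilon\big(z|u'|^2+\operatorname{Re}\bar uu'\big). \tag{4.5}
$$
The first three terms have derivative $-2\epsilon z|\chi|^2+\epsilon\operatorname{Re}[(2z\bar u'+\bar u)u'']$. The torsion drops out by antisymmetry. The last bracket has derivative $2|u'|^2+\operatorname{Re}[(2z\bar u'+\bar u)u'']$. Hence
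$$
E'=-2\epsilon\big(|u'|^2+z^2|v|^2\big). \tag{4.6}
$$
We integrate this along the positive $y$ axis and use (2.9) and (3.9):
$$
\mathcal N\equiv\int_0^\infty\big(|u'|^2+y^2|v|^2\big)dy=\frac1{2R}+\sum_j\mu_j\cosh(\pi\mu_j)|\gamma_j|^2\le\frac1{2R}+\Big(\mu_{\max}+\frac1\pi\Big)S . \tag{4.7}
$$
The last step uses $\coth x\le1+1/x$. By (4.2), the right side is linear in the real and imaginary parts of $\psi$.

We now bound $\psi$ in terms of $\sqrt{\mathcal N}$. Define
$$
h=D(\tfrac12)^{-1}\rho,\qquad c^2=1-\rho^\top h ,
$$
and let $f=e^{-\kappa y}$ with $\kappa>0$. Multiply the two equations (2.4) by $f$ and $fh^\top$ and integrate by parts. The boundary terms of the second equation are $O(y^{1/2})$ and vanish. We get
$$
\psi=\int_0^\infty\big(u-\rho^\top v-\kappa u'\big)f\,dy,\qquad\int_0^\infty\rho^\top v\,f\,dy=\int_0^\infty\big[(1-c^2)u+y\,v^\top\ell\big]f\,dy ,
$$
where $\ell=[(1-\kappa^2)y+2\kappa(1-T)]h$. Since $\kappa\int uf=1+\int u'f$, these combine into
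$$
\psi-\frac{c^2}\kappa=\int_0^\infty\Big[\frac{c^2-\kappa^2}\kappa\,u'-y\,v^\top\ell\Big]e^{-\kappa y}dy . \tag{4.8}
$$

Let $X=|\psi-c^2/\kappa|$. The Cauchy–Schwarz inequality gives $X^2\le\Delta_\kappa\mathcal N$, where
$$
\Delta_\kappa=\frac{(c^2-\kappa^2)^2}{2\kappa^3}+\frac{1+2\kappa^2+5\kappa^4}{4\kappa^3}|h|^2+2\kappa|Th|^2 .
$$
On the other hand, (4.7) gives $\mathcal N\le c^2/(2\kappa)+(1+\mu_{\max})X$. Solving the quadratic inequality for $X$ yields
$$
\Big|\frac1R-\frac{c^2}\kappa+iS\Big|\le(1+\mu_{\max})\Delta_\kappa+\sqrt{\frac{\Delta_\kappa\max(c^2,0)}{2\kappa}} . \tag{4.9}
$$
This holds whenever $\mathsf m>0$. In that case $\rho^\top h=h^\top(\mathsf m+\frac14)h\ge|h|^2/4$, so $|h|\le4|\rho|$. Thus $S$ is always bounded by a polynomial in the parameters.

Suppose now that $M^2\ge3$, and let $x=\rho^\top h$. Then $|h|^2\le h^\top(M^2-2)h=x(1-x)$. It follows that $0<c^2\le1$ and
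$$
\Delta_1\le\tfrac12x^2+2x(1-x)+\tfrac12\|T\|^2\le\tfrac23\big(1+\|T\|^2\big).
$$
Also $\mu_{\max}\ge\sqrt3/2$, because $\prod_j\mu_j^2=\det\mathsf m$. Hence $1/\sqrt3<(1+\mu_{\max})/3$. Setting $\kappa=1$ in (4.9) gives
$$
\boxed{\sum_j\sinh(\pi\mu_j)|\gamma_j|^2\le\big(1+\|T\|^2\big)\big(1+\mu_{\max}\big).} \tag{4.10}
$$
No factor of $N$ and no exponential of the mixing appears. The implied decay $|\gamma_j|\lesssim e^{-\pi\mu_j/2}$ cannot be improved in its exponent. Eq. (4.4) attains it as $\lambda\to\infty$ at fixed $M^2$, where (C.1) gives $R\propto\sqrt\lambda$.

The choice $\kappa=c$ controls the power spectrum. Still assuming $M^2\ge3$, let $h_0=(M^2-2-T)^{-1}\rho$ and $\delta=|(1-T)h_0|$. Then $h=c^2h_0$ and $\Delta_c\le2c\,\delta^2$, so
$$
\Big|\frac1{cR}-1\Big|\le\frac{|\psi-c|}c\le\delta+2(1+\mu_{\max})\delta^2,\qquad\frac1{c^2}=1+\rho^\top h_0 . \tag{4.11}
$$
For $N=1$, $c$ is the sound speed with $M^2-2H^2$ in the denominator that appears in [4, 20]. Eq. (4.11) gives the approximation $R\simeq1/c$ an explicit error bound for every $N$.

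### 4.3 A Three-Field Example

Take $N=2$, $T=0$ and
$$
\rho=\binom\lambda0,\qquad M^2=\begin{pmatrix}\lambda^2c_0^2/(1-c_0^2)&m_{12}^2\\m_{12}^2&m^2\end{pmatrix},
$$
with $0<c_0<1$ and $m^2>3$, and let $\lambda\to\infty$. Then $c\to c_0$, $\delta=O(1/\lambda)$ and $\mu_2=O(\lambda)$. The lower frequency tends to $\mu=\sqrt{m^2-9/4}$. The component $\rho_1$ of $\rho$ along its unit eigenvector obeys $\lambda\rho_1\to-(1-c_0^2)m_{12}^2$.

By (4.11), $\psi=c+O(1/\lambda)$, so $\mathcal N$ stays bounded. Eq. (4.8) then gives $\int u'e^{-\kappa y}dy\to-c_0/(c_0+\kappa)$ for all $\kappa\ne c_0$. These exponentials span a dense subspace of $L^2$, so $u'$ converges weakly to $-c_0e^{-c_0y}$. Thus $u\to e^{-c_0y}$ pointwise, with $|u|\le1+\sqrt{\mathcal Ny}$.

Project the second equation of (2.4) on the lower eigenvector and integrate it against $y^{-1/2}K_{i\mu_1}(y)$. With $A=2^{-1-i\mu_1}\Gamma(-i\mu_1)$, Green's identity gives
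$$
\sqrt{2\mu_1}\,\big(e^{\pi\mu_1/2}A\gamma_1-e^{-\pi\mu_1/2}\overline{A\gamma_1}\big)=e^{3\pi i/4}\rho_1\int_0^\infty y^{-1/2}K_{i\mu_1}(y)\,u\,dy .
$$
By dominated convergence the integral tends to the Laplace transform $\pi^{3/2}P_{i\mu-1/2}(c_0)/(\sqrt2\cosh\pi\mu)$. Solving for $\gamma_1$,
$$
\lim_{\lambda\to\infty}\lambda^2|\gamma_1|^2=\frac{\pi^2(1-c_0^2)^2m_{12}^4}{\sinh2\pi\mu}\,P_{i\mu-1/2}(c_0)^2 . \tag{4.12}
$$

This coefficient falls only as $1/\lambda$. In the two-field model with $M^2\ge3$ it falls exponentially in $\lambda$. The Legendre function in (4.12) is the one found in the soft integral of [4], so that approximation becomes exact when a second, heavier field generates the sound speed. At large $\mu$ it gives the factor $e^{-\mu(\pi/2+\arcsin c_0)}$ known from models with reduced sound speed [21].

## 5 Bispectrum at Arbitrary Mixing

With the mixing included in (3.8), the bispectrum at first order in $g$ is a single contact diagram:
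$$
B=-2\operatorname{Im}\int_{-\infty}^0\frac{d\tau}{\tau^4}\,g_{abc}\,\sigma^a(ik_1\tau)\,\sigma^b(ik_2\tau)\,\sigma^c(ik_3\tau)\prod_{i=1}^3P(k_i). \tag{5.1}
$$
To perform the integral, write (2.4) as $\vartheta\Psi=(\mathsf A+y^2\mathsf F)\Psi$ for $\Psi=(u,v,\vartheta u,\vartheta v)$, where
$$
\mathsf A=\begin{pmatrix}0&0&1&0\\0&0&0&1\\0&0&1&0\\\rho&-D(\frac12)&0&2T-1\end{pmatrix},\qquad\mathsf F=\begin{pmatrix}0&0&0&0\\0&0&0&0\\1&-\rho^\top&0&0\\0&1&0&0\end{pmatrix}. \tag{5.2}
$$
For $\nu$ legs and $\operatorname{Re}s>\nu/2$, define
$$
I(s)=\int_0^\infty dy\,y^{s-1}\,\Psi(k_1y)\otimes\cdots\otimes\Psi(k_\nu y). \tag{5.3}
$$
One integration by parts gives
$$
I(s)=Q(s)I(s+2),\qquad Q(s)=-\Big(s+\sum_i\mathsf A_i\Big)^{-1}\sum_ik_i^2\,\mathsf F_i , \tag{5.4}
$$
where the subscript labels the tensor factor. The inverse exists because the eigenvalues of $\mathsf A$ are the Frobenius exponents, whose real parts are at least $-\frac12$.

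We iterate (5.4) and evaluate the last moment with (2.6). Appendix A proves that the error made in this last step is not amplified. With $k_T=\sum_ik_i$, $y_i=2Lk_i/k_T$ and the block matrix $\Sigma(y)=\operatorname{diag}(1,y^{-1},y,1)$, the result is
$$
\boxed{I(s)=\lim_{L\to\infty}\frac{\Gamma(s+2L)}{k_T^{\,s+2L}}\,Q(s)Q(s+2)\cdots Q(s+2L-2)\bigotimes_{i=1}^\nu\Sigma(y_i)\binom{y_i^\Omega\xi_*}{-y_i^\Omega\xi_*}.} \tag{5.5}
$$
The error at finite $L$ is $O(1/L)$ for all positive momenta, including folded triangles.

Let $I^{abc}$ denote the components with $\nu=3$ in which every leg is $v$. Eq. (2.6) allows us to rotate the contour in (5.1) to positive $y$, which gives
$$
\boxed{B(k_1,k_2,k_3)=-\frac{R^3}{4k_1k_2k_3}\operatorname{Re}\big[g_{abc}I^{abc}(3)\big].} \tag{5.6}
$$
A vertex with $\dot\varphi$ in place of some $\sigma^a$ uses the component $u-\rho^\top v$ of the same tensor.

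As a check, take $N=1$ with weak mixing and large mass, so that $v\simeq\rho e^{-y}/M^2$. Then (5.6) becomes $-g\rho^3/(2M^6k_1k_2k_3k_T^3)$, the equilateral result of [22].

For $k_1=k_2=k\gg k_3$ we insert (2.8) for the soft leg. The remainder in (2.8) is bounded on the whole positive axis, so it can be integrated against the hard legs. Using (3.9),
$$
\frac B{P(k)P(k_3)}=\operatorname{Re}\sum_j\gamma_j\mathcal H_j\Big(\frac{k_3}k\Big)^{3/2-i\mu_j}+O\Big(\frac{k_3^2}{k^2}\Big), \tag{5.7}
$$
$$
\mathcal H_j=-R\,g_{abc}\,\bar r_j^{\,c}\Big[e^{\frac{3\pi i}4+\frac{\pi\mu_j}2}I^{ab}(\tfrac52-i\mu_j)+e^{-\frac{3\pi i}4-\frac{\pi\mu_j}2}\,\overline{I^{ab}(\tfrac52+i\mu_j)}\Big]. \tag{5.8}
$$
Here $I^{ab}$ is (5.5) with two $v$ legs of unit momentum. Eqs. (3.10) and (5.8) give the amplitude and phase of every clock.

The hard factor $\mathcal H_j$ cannot undo the suppression of $\gamma_j$. Assume $M^2\ge3$, and let $\Lambda=1+\|M^2\|^{1/2}+\omega$ and $|g|^2=g_{abc}g_{abc}$. Appendix B shows that $|\mathcal H_j|\le C|g|\Lambda^{13}$. Combining this with (4.10),
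$$
|\gamma_j\mathcal H_j|\le\frac{C\,|g|\,\Lambda^{15}}{\sqrt{\sinh\pi\mu_j}}, \tag{5.9}
$$
where $C$ is a numerical constant independent of $N$. Converting to the curvature perturbation at fixed observed power adds a factor $\sqrt R$, which Appendix B bounds by $C\Lambda^8$. The powers of $\Lambda$ are crude. The exponent $\pi\mu_j/2$ is optimal, since the two-field bispectrum attains it [10, 11].

## 6 Conclusion and Outlook

We have obtained the power spectrum and the tree-level $\sigma^3$ bispectrum for any number of strongly mixed heavy fields. Additional fields allow clocks whose coefficients fall only as a power of the mixing. They cannot exceed the two-field value of $R|\gamma_j|^2$ at the same frequency and turning rate. For $M^2\ge3H^2$ they also cannot improve on the exponent in $e^{-\pi\mu/2}$.

A larger signal from this vertex therefore requires giving up one of our assumptions, which are constant coefficients, a common sound speed, the Bunch–Davies state and the mass condition. Tachyonic bare masses [9] and scalar chemical potentials [23] are known examples.

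For $N\ge2$ our formulas are limits of matrix products, and we do not claim a reduction to classical special functions. They converge as a power, more slowly than the two-field series of [10], and keeping higher terms in (2.6) should accelerate them. It would also be useful to find the optimal prefactors in (4.10) and (5.9), and to extend the bounds to unequal sound speeds.

## A Convergence of the Matrix Product

Allow a different vector $\xi_i$ on each leg, so that $I(s)$ is a linear map on a space of dimension $J=(N+1)^\nu$. For $n\ge1$ let
$$
x_i=\frac{k_i}{k_T},\qquad\Sigma_n=\Sigma(2n)^{\otimes\nu},\qquad X_n=\frac{k_T^{\,s+2n}}{\Gamma(s+2n)}\,\Sigma_n^{-1}I(s+2n).
$$
Integrating (2.6) as in Sec. 3.1 gives
$$
X_n=\hat X_n+O(1/n),\qquad\hat X_n=\bigotimes_i\Sigma(x_i)\binom1{-1}(2nx_i)^\Omega . \tag{A.1}
$$
Thus $\hat X_n$ is a fixed injective map times an orthogonal matrix. Its range is the $J$-dimensional space $V=\bigotimes_i\{(w,-x_iw):w\in\mathbb C^{N+1}\}$.

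Let $\mathsf N=\begin{pmatrix}0&1\\0&0\end{pmatrix}$ in blocks of size $N+1$. From (5.2),
$$
\Sigma(y)^{-1}\mathsf A\,\Sigma(y)=y\mathsf N+O(1),\qquad\Sigma(y)^{-1}\mathsf F\,\Sigma(y)=y^{-1}\mathsf N^\top+O(y^{-2}).
$$
So (5.4) takes the form $X_n=G_nX_{n+1}$, with
$$
G_n\to G=-\Big(1+\sum_i\mathsf N_i\Big)^{-1}\sum_ix_i^2\,\mathsf N_i^\top .
$$

The matrix $t^2\mathsf N+x_i^2\mathsf N^\top$ has eigenvalues $\pm tx_i$, and $\det(1+\sum_i\mathsf N_i)=1$. Therefore
$$
\det(t^2-G)=\prod_{\text{signs}}\big[t\,(t\pm x_1\pm\cdots\pm x_\nu)\big]^J .
$$
Since $\sum_ix_i=1$, the eigenvalue $1$ has algebraic multiplicity $J$, and all other eigenvalues have modulus less than $1$. On $V$ the operator $\mathsf N_i+x_i^2\mathsf N_i^\top$ acts as $-x_i$, so $G=1$ there. Hence $V$ is the entire spectral subspace of the eigenvalue $1$.

Let the columns of $U$ span the complementary invariant subspace. By (A.1), the matrices $(X_n,U)$ and their inverses are bounded for large $n$. In these bases
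$$
(X_n,U)^{-1}G_n\,(X_{n+1},U)=\begin{pmatrix}1&O(1)\\0&G|_U+o(1)\end{pmatrix}.
$$
In a suitable norm the lower right block is uniformly contracting for large $n$. The upper right block of a product of such matrices is then bounded by a geometric series. So $G_1\cdots G_{L-1}$ is bounded uniformly in $L$, and
$$
X_1=G_1\cdots G_{L-1}X_L=G_1\cdots G_{L-1}\hat X_L+O(1/L).
$$
Undoing the rescalings and applying $Q(s)$ gives (5.5).

## B Bound on the Hard Factor

Assume $M^2\ge3$. Below, $C$ denotes numerical constants and $Z=\Lambda^2$. Rotating (5.8) back to the physical ray gives
$$
\mathcal H_j=-2R\,g_{abc}\,\bar r_j^{\,c}\int_0^\infty dz\,z^{-5/2-i\mu_j}\operatorname{Im}\big(\sigma^a\sigma^b\big). \tag{B.1}
$$
Eq. (2.7) implies $\mu_j\le C\Lambda$ and $\mu_j=\mu_j^2|r_j|^2+r_j^\dagger\mathsf m\,r_j$, so $|r_j|\le1$.

We absorb the factor $R$ by multiplying the solution by $\sqrt R$. Then $\phi=y\,z^\Omega\hat Y$ with $\hat Y\sim e^{iz}\hat\xi$, where $\hat\xi=e^{i\pi\Omega/2}b_0/\sqrt R$ is a unit vector. We split the integral into three ranges.

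**The range $z\ge Z$.** In (2.5), $\|W\|\le CZ$ and $z^\Omega$ is orthogonal. Gronwall's inequality for the Volterra equation along real $z$ gives
$$
|\hat Y-e^{iz}\hat\xi|+|\hat Y'-ie^{iz}\hat\xi|\le CZ/z .
$$
This error contributes at most $CZ\int_Z^\infty z^{-3/2}dz\le C\Lambda$ to the integral. The leading term oscillates as $e^{\pm2iz}$, and one integration by parts bounds it by $C$. The same estimate shows that $|u|,|u'|\le C$ and $E\le CZ$ at $z=Z$.

**The range $1/Z\le z\le Z$.** Eq. (4.6) with $\epsilon=-1$ gives $E(z)\le CZ$. Every term of $E$ except $\operatorname{Re}\bar uu'$ is nonnegative. Therefore $z|u'|^2-|u||u'|\le CZ$, which implies
$$
z|u'|\le|u|+C\sqrt{zZ},\qquad(z|u|)'\ge-C\sqrt{zZ}.
$$
Integrating down from $Z$ gives $|u|\le CZ^2/z$ and $|u'|\le CZ^2/z^2$. Each nonnegative term of $E$, and hence also $|\chi|^2$, is then at most $CZ^4/z^3$. The integrand is bounded by $z^{1/2}|\chi|^2$, so this range contributes at most $CZ^{11/2}$.

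**The range $z\le1/Z$.** Let $\mathcal E^2=|\vartheta\chi|^2+\chi^\dagger(\mathsf m+z^2)\chi$. Since $\rho^\top\chi=z^{1/2}u-d$, the previous bounds give $\mathcal E+|u|+|u'|\le CZ^4$ at $z=1/Z$. The equations of motion imply
$$
-\mathcal E'\le|\rho|z^{-1/2}|u|,\qquad|u''|\le|u|+C|\rho|z^{-1/2}\mathcal E .
$$
Because $\int_0^{1/Z}(1+|\rho|z^{-1/2})dz\le C$, Gronwall's inequality extends the bound $CZ^4$ down to $z=0$. This range contributes at most $CZ^{13/2}$.

Adding the three ranges gives $|\mathcal H_j|\le C|g|\Lambda^{13}$. The last step also gives $\sqrt R=|u(0)|\le C\Lambda^8$.

## C Reduction to the Two-Field Model

Let $N=1$, $\rho=\lambda>0$ and $\mathsf m=\mu^2$, and use the data (3.5). For $x>1$ define
$$
F(x)=(x^2-1)\sum_nq_nx^{-2n-2},\qquad\hat v(x)=-\sum_n\frac{w_n}{s_n}x^{-2n-2}.
$$
The recursion (3.2) is equivalent to $F=1-\lambda\hat v$ together with
$$
\Big[\partial_x(x^2-1)\partial_x+\mu^2+\frac14+\frac{\lambda^2}{x^2-1}\Big]\hat v=\frac\lambda{x^2-1}.
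$$

By (3.4), $q_n=|b_0|\cos(\frac\lambda2\ln n+\text{const})+O(1/n)$. Summing the series near $x=1$ gives $F\simeq\operatorname{Re}[F_0(x-1)^{i\lambda/2}]$, with $|F_0|=|b_0|\,|\Gamma(1-i\lambda/2)|$.

Green's identity with the homogeneous solution $P^{i\lambda}_{i\mu-1/2}$ gives a second expression,
$$
|F_0|=\lambda\,|\Gamma(1-i\lambda)|\,\bigg|\lim_{\kappa\to0^+}\int_1^\infty(x^2-1)^{\kappa-1}P^{i\lambda}_{i\mu-1/2}(x)\,dx\bigg| .
$$
The limit discards an oscillating endpoint term, which cancels against the constant part $1/\lambda$ of $\hat v$. The integral converges for $0<\kappa<3/4$ and is tabulated [24, §7.132]:
$$
\int_1^\infty(x^2-1)^{\kappa-1}P_l^m(x)\,dx=\frac{2^{m-1}\Gamma(\kappa-\frac m2)\Gamma(1-\kappa+\frac l2)\Gamma(\frac12-\kappa-\frac l2)}{\Gamma(1+\frac{l-m}2)\Gamma(\frac{1-l-m}2)\Gamma(1-\kappa-\frac m2)} .
$$
We equate the two values of $|F_0|$ and use $|\Gamma(1-i\lambda/2)/\Gamma(1-i\lambda)|^2=\cosh(\pi\lambda/2)$. This gives
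$$
R=|b_0|^2\cosh\frac{\pi\lambda}2=\frac{\big|\Gamma(\frac34+\frac{i\mu}2)\big|^4}{\big|\Gamma(\frac34+\frac{i(\mu+\lambda)}2)\,\Gamma(\frac34+\frac{i(\mu-\lambda)}2)\big|^2}, \tag{C.1}
$$
which is the power spectrum of [6].
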